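\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{teo}{Theorem}[section]
\newtheorem{lemma}[teo]{Lemma}
\newtheorem{defi}[teo]{Definition}
\newtheorem{fatto}[teo]{Fact}
\newtheorem{cla}[teo]{Claim}
\newtheorem{prop}[teo]{Proposition}
\newtheorem{coro}[teo]{Corollary}

\newcommand{\Ht}{\operatorname{ht}}
\newcommand{\tp}{\operatorname{tp}}
\newcommand{\up}{\restriction}
\newcommand{\lex}{<_{\mathrm{lex}}}
\newcommand{\conc}{{}^{\frown}}
\newcommand{\PFA}{\mathrm{PFA}}
\newcommand{\BPFA}{\mathrm{BPFA}}
\newcommand{\MA}{\mathrm{MA}_{\aleph_1}}
\newcommand{\OCA}{\mathrm{OCA}}
\newcommand{\CAT}{\mathrm{CAT}}
\newcommand{\ZFC}{\mathrm{ZFC}}
\newcommand{\Ncal}{\mathcal N}
\newcommand{\Dcal}{\mathscr D}
\newcommand{\Pbb}{\mathbb P}
\newcommand{\Rbb}{\mathbb R}

\begin{document}

\title[Uncountable partial orders]{The basis problem for uncountable partial orders}
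\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how far the five element basis theorem extends from linear to partial orders. In $\ZFC$ there are $2^{\aleph_1}$ well-founded partial orders of size $\aleph_1$, no two of which have isomorphic uncountable suborders. Well-founded orders and their converses are the only source of such large families. Under $\BPFA$, an uncountable partial order with no uncountable suborder of these two kinds contains an uncountable set of reals, a Countryman line, or the intersection of two such orders.
\end{abstract}

\maketitle

\section*{Introduction}

Moore \cite{Moore} proved from $\PFA$ that every uncountable linear order contains a copy of $X$, $\omega_1$, $\omega_1^*$, $C$ or $C^*$. Here $X$ is a fixed set of $\aleph_1$ reals and $C$ is a fixed Countryman line\footnote{That is, an uncountable linear order whose square is covered by countably many chains of the product order. Such orders were first constructed in \cite{Shelah}.}. By work of Baumgartner \cite{Baum} and of Abraham and Shelah \cite{AS}, the heart of the matter is a Ramsey theorem for meets in an Aronszajn tree, the Coloring Axiom for Trees ($\CAT$). K\"onig, Larson, Moore and Veli\v{c}kovi\'c \cite{KLMV} derived $\CAT$ from $\BPFA$ and a saturation principle $\varphi$. Veli\v{c}kovi\'c and Venturi \cite{VV} gave a direct proof of this implication, and Krueger and Moore \cite{KM} showed that $\BPFA$ alone suffices.

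It is natural to ask how much of this theorem depends on linearity. Nothing of the kind holds for arbitrary binary relations, because of the strong colorings of \cite{T87} and \cite{Lspace}. For transitive relations, however, the known results are positive. Under $\PFA$, Todor\v{c}evi\'c \cite{T96} classified the transitive relations on $\omega_1$ up to Tukey equivalence, and the Open Coloring Axiom \cite{ARS,T89} implies that every uncountable subset of $\mathcal P(\omega)$ contains an uncountable chain or antichain. Neither result describes the uncountable suborders of an abstract partial order, and to our knowledge the basis problem for this class has not been settled. Coding a strong coloring by an order of height two does not help, since such an order contains an uncountable antichain.

Call two partial orders {\em compatible} if they have isomorphic uncountable suborders. Our first result, Theorem~\ref{wild}, gives the strongest possible negative answer to the basis problem.
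\begin{quote}
There are $2^{\aleph_1}$ pairwise incompatible well-founded partial orders of size $\aleph_1$. Hence every basis for the uncountable partial orders has at least $2^{\aleph_1}$ elements.
\end{quote}
In Moore's theorem the well-founded orders and their converses account for $\omega_1$ and $\omega_1^*$. Call a partial order {\em short} if none of its uncountable suborders is well-founded or conversely well-founded. Our second result, Theorem~\ref{main}, is that the rest of Moore's theorem survives.
\begin{quote}
Assume $\BPFA$. Every uncountable short partial order contains a copy of $X$, $C$ or $C^*$, or an uncountable suborder which is the intersection of a real order with a Countryman order.
\end{quote}
Thus, up to compatibility, the list for short partial orders again has five members. For orders of finite dimension the corresponding number is eighteen. We also show that compatibility cannot be replaced by embeddability in these statements.

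The first result holds in $\ZFC$. It uses stationary sets in a way that goes back to the square bracket operation of \cite{T87}. The second uses Moore's theorem, through $\CAT$. The difficulty is that, for a partial order, the relation between the two cones above a node of the tree is not described by a single color. We use a proper forcing with models as side conditions, in the style of \cite{T89} and \cite{VV}, to make all of these relations monotone with respect to one real order. Then countably many colorings of the tree are enough.

We proceed as follows. In \S 1 we collect what we need about linear orders and Aronszajn trees. In \S 2 we construct the well-founded orders. In \S 3 we study types over countable subsets of a short order, and in \S 4 we define the forcing and prove that it is proper. In \S 5 we prove the main theorem, and in \S 6 we consider orders of finite dimension.

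\section{Linear orders and Aronszajn trees}

Throughout, $T\subseteq 2^{<\omega_1}$ is a special Aronszajn tree closed under initial segments, and $g:T\to\omega$ is one-to-one on chains. Distinct nodes with the same value of $g$ are incomparable, so every uncountable subset of $T$ contains an uncountable antichain. If $s,t$ are incomparable, $s\wedge t$ is their longest common initial segment, and $s\lex t$ means that $s$ extends $(s\wedge t)\conc 0$. For an antichain $Y$ we let $\wedge(Y)$ be the set of meets of distinct elements of $Y$, and $Y_v=\{t\in Y: v\subseteq t\}$. An uncountable antichain is an Aronszajn line under $\lex$. This remains true if the roles of $0$ and $1$ are exchanged at an arbitrary set of nodes.

If $M$ is a countable elementary submodel containing $T$, we write $\delta_M=M\cap\omega_1$. A node belongs to $M$ if and only if its height is less than $\delta_M$. A linear order is {\em real} if it embeds in $\Rbb$.

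\begin{teo}[\cite{Moore}, \cite{KM}]\label{five}
Assume $\BPFA$. If $X\subseteq\Rbb$ has size $\aleph_1$ and $C$ is a Countryman line, then every uncountable linear order contains a copy of $X$, $\omega_1$, $\omega_1^*$, $C$ or $C^*$. \qed
\end{teo}

$\BPFA$ also implies $\MA$ and the following form of $\OCA$: an open graph on a separable metric space of size $\aleph_1$ either has an uncountable clique or is a countable union of independent sets. (In \cite{T89} the clique is added by a proper forcing, and its existence is a $\Sigma_1$ statement.) Whenever $\BPFA$ is assumed, $C$ is a fixed Countryman line which is an antichain of $T$ ordered by $\lex$.

\begin{fatto}[$\BPFA$]\label{agree}
Consider two linear orders on the same uncountable set.
\begin{enumerate}
\item If both embed in $\omega_1$, or both embed in $C$, then they agree on an uncountable subset.
\item If both are real, then on some uncountable subset they agree or are reverse to each other.
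\end{enumerate}
\end{fatto}
\begin{proof}
For $\omega_1$ the subset is built by recursion. For $C$, use that every uncountable subset of $C^2$ contains an uncountable chain. Item (2) follows from $\OCA$.
\end{proof}

We shall use $\CAT$ in the following form.

\begin{fatto}[$\BPFA$]\label{cat}
If $Y\subseteq T$ is an uncountable antichain and $K\subseteq T$, there is an uncountable $Y'\subseteq Y$ such that $\wedge(Y')\subseteq K$ or $\wedge(Y')\cap K=\emptyset$.
\end{fatto}
\begin{proof}
Let $<_K$ be obtained from $\lex$ by exchanging $0$ and $1$ at the nodes of $K$. By Theorem~\ref{five} we can shrink $Y$ so that each of the two orders embeds in $C$ or in $C^*$. By Fact~\ref{agree} they agree, or are reverse to each other, on an uncountable set.
\end{proof}

\begin{fatto}\label{rect}
Let $Y\subseteq T$ be an uncountable antichain and let $r:Y\to\Rbb$ be one-to-one. There is an uncountable antichain of nodes $v$ such that $Y_v$ is uncountable. Moreover, there are uncountable $A,B\subseteq Y$ such that $a\lex b$ and $r(a)<r(b)$ for all $a\in A$ and $b\in B$.
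\end{fatto}
\begin{proof}
Every level contains a node $v$ with $Y_v$ uncountable, which gives the first assertion. For each $v$ in the antichain choose a rational that splits $r[Y_v]$ into two uncountable pieces. Take $v\lex v'$ with the same rational. Let $A$ be the lower piece of $Y_v$ and $B$ the upper piece of $Y_{v'}$.
\end{proof}

Let $\Dcal(C)$ be the class of uncountable partial orders which are the intersection of a real order and an order that embeds in $C$. Define $\Dcal(C^*)$ in the same way. Repeated use of Fact~\ref{rect} produces infinite increasing and decreasing sequences in every member of these classes. The classes are closed under uncountable suborders, so their members are short. They have no uncountable chains, since such a chain would be both real and Aronszajn.

\begin{fatto}[$\BPFA$]\label{triple}
Suppose that each of two uncountable sets carries three linear orders, the first embeddable in $\omega_1$, the second real and the third embeddable in $C$. Then some bijection between uncountable subsets preserves all three orders. In particular, any two members of $\Dcal(C)$ are compatible, and the same holds for $\Dcal(C^*)$.
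\end{fatto}
\begin{proof}
By Theorem~\ref{five} there is a map from the first set into the second which preserves the real orders. Now apply Fact~\ref{agree}(1) twice.
\end{proof}

\section{Well-founded partial orders}

In this section we work in $\ZFC$. For $\alpha<\omega_1$ fix a node $t_\alpha$ of height $\alpha$ and let
$$
F_n(\alpha)=\{\xi<\alpha: g(t_\alpha\up\xi)<n\}\cup\{\alpha\}\qquad(n<\omega).
$$
These sets are finite. We identify a finite set of ordinals with its increasing enumeration.

Let $E\subseteq\omega_1$. Two finite sets $a,b\subseteq\omega_1$ have the same {\em $E$-pattern} if they have the same size and $a(i)\in E\leftrightarrow b(i)\in E$ for all $i$. For such sets we write $a\trianglelefteq_E b$ if, for every $i<|a|$:
\begin{enumerate}
\item[(i)] $a(i)\leq b(i)$;
\item[(ii)] if $a(i)<b(i)$, $i+1<|a|$ and $a(i+1)\notin E$, then $a(i+1)<b(i)$.
\end{enumerate}
This relation is transitive. Indeed, suppose $a\trianglelefteq_E b\trianglelefteq_E c$, $a(i)<c(i)$ and $a(i+1)\notin E$. If $a(i)<b(i)$ then $a(i+1)<b(i)\leq c(i)$. Otherwise $b(i)<c(i)$ and $b(i+1)\notin E$, so $a(i+1)\leq b(i+1)<c(i)$.

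Choose pairwise distinct $\rho^E_\alpha\in\omega^\omega$, for $\alpha<\omega_1$, such that $\rho^E_\alpha(n)$ determines the $E$-pattern of $F_n(\alpha)$. For $\alpha\neq\beta$ let $d_E(\alpha,\beta)$ be the least $n$ with $\rho^E_\alpha(n)\neq\rho^E_\beta(n)$.

\begin{defi}
$P_E=(\omega_1,\prec_E)$, where $\alpha\prec_E\beta$ if $\alpha<\beta$, $\rho^E_\alpha\lex\rho^E_\beta$, and $F_n(\alpha)\trianglelefteq_E F_n(\beta)$ for all $n<d_E(\alpha,\beta)$.
\end{defi}

If $\rho^E_\alpha\lex\rho^E_\beta\lex\rho^E_\gamma$, then $d_E(\alpha,\gamma)$ is the minimum of $d_E(\alpha,\beta)$ and $d_E(\beta,\gamma)$. Hence $\prec_E$ is transitive, and $P_E$ is a well-founded partial order.

\begin{lemma}\label{far}
Suppose that $E\setminus E'$ is stationary, $Y\subseteq\omega_1$ is uncountable and $f:Y\to\omega_1$ is one-to-one. Then there are $\alpha,\beta\in Y$ such that $\alpha\prec_E\beta$ and $f(\alpha)\not\prec_{E'}f(\beta)$.
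\end{lemma}
\begin{proof}
Let $M$ be a countable elementary submodel of $H(\omega_3)$ which contains all of the objects above, with $\delta=\delta_M\in E\setminus E'$. Choose nodes $t,t'$ of height $\delta$ and an uncountable $Y_1\subseteq Y$ such that every $\beta\in Y_1$ satisfies
$$
\beta,f(\beta)>\delta,\qquad t_\beta\up\delta=t,\qquad t_{f(\beta)}\up\delta=t'.
$$
Let $M_0\in M$ be a countable elementary submodel of $H(\omega_2)$ which contains the same objects, and such that $\delta_0=\delta_{M_0}$ is above the finitely many $\xi<\delta$ with $g(t\up\xi)<g(t)$. It follows that, for $\beta\in Y_1$ and all $n$,
\begin{equation}\label{gap}
F_n(\beta)\cap[\delta_0,\delta)\neq\emptyset\ \Longrightarrow\ \delta\in F_n(\beta).
\end{equation}
Fix $l$ greater than $g(t')$ and $g(t'\up\delta_0)$. Then $\delta_0,\delta\in F_l(f(\beta))$ for all $\beta\in Y_1$. Pick $\beta,\beta'\in Y_1$ such that $\rho^E_{\beta'}\lex\rho^E_\beta$ and $d_{E'}(f(\beta),f(\beta'))>l$. Let $m=d_E(\beta,\beta')$.

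For $\gamma\in Y$ put $G_n(\gamma)=F_n(\gamma)$ for $n<m$, and $G_m(\gamma)=F_l(f(\gamma))$. For $n\leq m$ split $G_n(\beta)$ into three parts:
$$
a_n=G_n(\beta)\cap\delta_0,\qquad b_n=G_n(\beta)\cap[\delta_0,\delta),\qquad c_n=G_n(\beta)\setminus\delta.
$$
The first two parts are the same for $\beta'$. Call a sequence $(\tilde b_n:n\leq m)$ of finite subsets of $\omega_1$, with $|\tilde b_n|=|b_n|$, {\em good} if for every $\eta<\omega_1$ there is $\alpha\in Y$ such that:
\begin{itemize}
\item $\rho^E_\alpha\up(m+1)=\rho^E_{\beta'}\up(m+1)$ and $\rho^{E'}_{f(\alpha)}\up(l+1)=\rho^{E'}_{f(\beta')}\up(l+1)$;
\item for $n\leq m$, the sequence $G_n(\alpha)$ consists of $a_n$, followed by $\tilde b_n$, followed by ordinals greater than $\eta$.
\end{itemize}
The sequence $(b_n:n\leq m)$ lies in $M$, and $\beta'$ is a witness for it for every $\eta<\delta$. By elementarity it is good. Goodness is defined from parameters in $M_0$, so there is a good sequence $(\tilde b_n:n\leq m)$ in $M_0$. Choose a witness $\alpha\in M$ for this sequence and $\eta=\max\bigcup_n b_n$.

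Now $\alpha<\beta$, $\rho^E_\alpha\lex\rho^E_\beta$, $d_E(\alpha,\beta)=m$ and $d_{E'}(f(\alpha),f(\beta))>l$. For $n\leq m$ we have $G_n(\alpha)=a_n\cup\tilde b_n\cup\tilde c_n$, where $|\tilde c_n|=|c_n|$ and
$$
\tilde b_n<\delta_0\leq b_n\leq\eta<\tilde c_n<\delta\leq c_n,
$$
the inequalities holding for all elements of these sets.

Let $n<m$. The sets $F_n(\alpha)$ and $F_n(\beta)$ have the same $E$-pattern and satisfy (i). Condition (ii) can fail only if $b_n\neq\emptyset$ and $i$ is the position of $\max b_n$. In that case the next element of $F_n(\beta)$ is $\delta$, by \eqref{gap}. Since $\delta\in E$, the next element of $F_n(\alpha)$ is also in $E$, and (ii) holds. Therefore $\alpha\prec_E\beta$.

Finally, let $a=F_l(f(\alpha))$ and $b=F_l(f(\beta))$, and let $i$ be the position of $\max b_m$ in $b$. Then $a(i)<b(i)<a(i+1)$. Since $b(i+1)=\delta\notin E'$, also $a(i+1)\notin E'$. So (ii) fails for $E'$, and $f(\alpha)\not\prec_{E'}f(\beta)$.
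\end{proof}

\begin{teo}\label{wild}
There are $2^{\aleph_1}$ pairwise incompatible well-founded partial orders of size $\aleph_1$, none of which has an uncountable chain or antichain. The least size of a basis for the uncountable partial orders is $2^{\aleph_1}$.
\end{teo}
\begin{proof}
Fix pairwise disjoint stationary sets $S_{\xi,i}$, for $\xi<\omega_1$ and $i<2$. For $h\in2^{\omega_1}$ let $E_h=\bigcup_\xi S_{\xi,h(\xi)}$. If $h\neq h'$ then $E_h\setminus E_{h'}$ is stationary, so $P_{E_h}$ and $P_{E_{h'}}$ are incompatible by Lemma~\ref{far}. The same lemma, with $E'=\emptyset$, shows that $P_{E_h}$ has no uncountable antichain. An uncountable chain would give an embedding of $\omega_1$ in $(\omega^\omega,\lex)$, which is impossible. No member of a basis embeds in two of these orders. On the other hand, the $2^{\aleph_1}$ partial orders on $\omega_1$ form a basis.
\end{proof}

\section{Short partial orders}

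In this section $P=(\omega_1,\preceq)$ is a short partial order. Note that $P$ has no uncountable antichain, since antichains are well-founded.

\begin{fatto}\label{cofinal}
Every subset of $P$ has a countable cofinal subset and a countable coinitial subset.
\end{fatto}
\begin{proof}
In a set with no countable cofinal subset we can choose $x_\nu$, for $\nu<\omega_1$, such that $x_\nu\not\preceq x_\mu$ whenever $\mu<\nu$. These points form a well-founded suborder. The other case is symmetric.
\end{proof}

\begin{defi}
For $\xi<\omega_1$, the {\em type} of $x$ over $\xi$ is
$$
\tp_\xi(x)=\big(\{\gamma<\xi:\gamma\preceq x\},\ \{\gamma<\xi:x\not\preceq\gamma\}\big).
$$
We write $x\preceq_\xi y$ if $\tp_\xi(x)\subseteq\tp_\xi(y)$ in both coordinates. We say that $\xi$ {\em decides} $(x,y)$ if either $x\not\preceq_\xi y$, or $x\preceq\gamma\preceq y$ for some $\gamma<\xi$.
\end{defi}

The relation $\preceq_\xi$ is transitive, contains $\preceq$, and decreases as $\xi$ grows. If $\xi$ decides $(x,y)$, then $x\preceq y$ if and only if $x\preceq_\xi y$. In both cases of the definition the decision is witnessed by a single $\gamma<\xi$. The same $\gamma$ remains a witness if $x$ or $y$ is replaced by a point with the same order relations to $\gamma$.

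The next proof adapts the ultrafilter argument of \cite{BMR}.

\begin{lemma}\label{decide}
Let $k<\omega$, and let $(\xi_\nu,x^\nu_0,\dots,x^\nu_{k-1})$, for $\nu<\omega_1$, be a sequence with $\nu\leq\xi_\nu<\omega_1$ and $x^\nu_i\in P$. Suppose that $P$ and this sequence belong to a countable elementary submodel $M$ of $H(\omega_2)$, and let $y_0,\dots,y_{k-1}\in P$. Then there is $\nu<\delta_M$ such that $\xi_\nu$ decides $(x^\nu_i,y_j)$ and $(y_j,x^\nu_i)$ for all $i,j<k$.
\end{lemma}
\begin{proof}
Let $I\subseteq P$ be downward closed. Say that $x$ is {\em $\xi$-settled} for $I$ if there is $\gamma<\xi$ such that either $x\preceq\gamma\in I$, or $\gamma\preceq x$ and $\gamma\notin I$. If $x$ is $\xi$-settled for $\{z:z\preceq y\}$, then $\xi$ decides $(x,y)$. If $x$ is $\xi$-settled for $\{z:y\not\preceq z\}$, then $\xi$ decides $(y,x)$.

Suppose the lemma fails. By elementarity, for every $\eta<\omega_1$ there are points $y^\eta_j$, for $j<k$, for which the conclusion fails at all $\nu<\eta$. So there are downward closed sets $I^\eta_j$, for $j<2k$, such that for each $\nu<\eta$ some $x^\nu_i$ is not $\xi_\nu$-settled for some $I^\eta_j$. Let $I_j$ be the pointwise limit of the sets $I^\eta_j$ along a fixed uniform ultrafilter on $\omega_1$. It is downward closed. If $x$ is $\xi$-settled for $I_j$, the same witness works for almost all $I^\eta_j$. Hence for every $\nu$ there are $i,j$ such that $x^\nu_i$ is not $\xi_\nu$-settled for $I_j$.

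Fix $i$, $j$ and an uncountable set $J$ of such $\nu$ so that the set $Z=\{x^\nu_i:\nu\in J\}$ is contained in $I_j$ or disjoint from it. By Fact~\ref{cofinal} there is $\nu\in J$ such that $Z\cap\xi_\nu$ is cofinal and coinitial in $Z$. But then $x^\nu_i$ is $\xi_\nu$-settled for $I_j$, a contradiction.
\end{proof}

\begin{defi}
Let $r:P\to\Rbb$ be one-to-one. A set $L\subseteq P$ is {\em $\xi$-monotone} if $x\preceq_\xi y$ whenever $x,y\in L$ and $r(x)<r(y)$. The function $r$ is {\em adapted} to $P$ if, for every $\xi<\omega_1$, $P$ is a countable union of $\xi$-monotone sets.
\end{defi}

Being adapted does not depend on how the underlying set is identified with $\omega_1$. We make a new identification whenever we pass to a suborder.

\begin{lemma}[$\BPFA$]\label{adapted}
One of the following holds.
\begin{enumerate}
\item Some uncountable suborder of $P$ has an adapted function $r$ such that $x\prec y$ implies $r(x)<r(y)$.
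\item Every one-to-one real function on an uncountable suborder of $P$ is adapted to that suborder.
\end{enumerate}
\end{lemma}
\begin{proof}
If there are only countably many types over each $\xi$, then (2) holds, because a set of points of the same type over $\xi$ is $\xi$-monotone.

Suppose there are uncountably many types over some $\xi$. Incomparability under inclusion is an open graph on $\mathcal P(\xi)^2$, and points with incomparable types are incomparable in $P$. By $\OCA$ there is an uncountable $Y\subseteq P$ whose elements have distinct types over $\xi$ that form a chain. Regard these types as subsets of $\omega$, and let $r(x)=\sum\{2^{-n}:n\in\tp_\xi(x)\}$. Then $r$ is one-to-one on $Y$, and $x\prec y$ implies $r(x)<r(y)$.

Now replace $P$ by $Y$ and fix $\zeta<\omega_1$. Identify $x$ with the point $(r(x),\tp_\zeta(x))$ of $\Rbb\times\mathcal P(\zeta)^2$. The pairs which are not $\zeta$-monotone form an open graph, and its cliques are antichains. By $\OCA$, $Y$ is a countable union of $\zeta$-monotone sets.
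\end{proof}

\begin{lemma}\label{interpolate}
Suppose $r$ is adapted to $P$. Let $M\subseteq N$ be countable elementary submodels of $H(\omega_2)$ with $P,r,\xi\in M$. Suppose that exactly one of $x,y$ belongs to $N$, that $r(x)<r(y)$, and that $x\preceq_\xi y$. Then there is $z\in M$ such that $r(x)<r(z)<r(y)$ and $x\preceq_\xi z\preceq_\xi y$.
\end{lemma}
\begin{proof}
Assume that $x\in N$; the other case is symmetric. Since $r$ is adapted, $y$ belongs to a $\xi$-monotone set $L\in M$. The set
$$
W=\{w\in L: r(x)<r(w)\text{ and }x\preceq_\xi w\}
$$
belongs to $N$ and contains $y$. As $y\notin N$, it is neither the least nor the second least element of $W$ in the order given by $r$. So there are $w_1,w_2\in W$ with $r(w_1)<r(w_2)<r(y)$. Take a rational interval around $r(w_2)$ that lies between $r(w_1)$ and $r(y)$. By elementarity it contains $r(z)$ for some $z\in L\cap M$. Then $x\preceq_\xi w_1\preceq_\xi z\preceq_\xi y$.
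\end{proof}

\section{The forcing $\Pbb$}

Fix a short order $P=(\omega_1,\preceq)$, an adapted function $r$, and a bijection between $P$ and an antichain of $T$. We use the bijection to apply the notation for nodes to elements of $P$. Thus we write $x\wedge y$, $x\up\xi$ and $x\lex y$, and we say that $x$ is {\em above} a node $s$. The order $\preceq$ is unrelated to the order of $T$.

\begin{defi}
$\Pbb$ consists of the triples $p=(F,\Ncal,h)$ such that:
\begin{enumerate}
\item $F$ is a finite subset of $P$, and $\Ncal$ is a finite $\in$-chain of countable elementary submodels of $H(\omega_2)$ containing the objects just fixed. For any two points of $F$, some $N\in\Ncal$ contains exactly one of them.
\item $h:\wedge(F)\to\omega_1$, and $h(s)\in N$ whenever $s\in\wedge(F)\cap N$ and $N\in\Ncal$.
\item $h(x\wedge y)$ decides $(x,y)$ for all distinct $x,y\in F$.
\item For $s\in\wedge(F)$ and $e<2$, the points of $F$ above $s\conc e$ form an $h(s)$-monotone set.
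\item For $N\in\Ncal$ and every node $u$ of height $\delta_N$, the points of $F$ above $u$ form a $\delta_N$-monotone set.
\end{enumerate}
A condition extends another if it contains it in each coordinate.
\end{defi}

\begin{teo}\label{proper}
Let $\theta$ be a large regular cardinal, and let $M$ be a countable elementary submodel of $H(\theta)$ containing $\Pbb$ and its parameters. Every condition which has $\bar M=M\cap H(\omega_2)$ among its models is $(M,\Pbb)$-generic. In particular, $\Pbb$ is proper.
\end{teo}
\begin{proof}
Adding $\bar M$ to a condition from $M$ gives a condition, so the second assertion follows from the first. Let $D\in M$ be dense open, and let $q=(F,\Ncal,h)\in D$ with $\bar M\in\Ncal$. We must find $q'\in D\cap M$ compatible with $q$.

Let $\delta=\delta_M$, and put
$$
F_0=F\cap M,\quad \Ncal_0=\Ncal\cap M,\quad S_0=\wedge(F)\cap M,\quad h_0=h\up S_0 .
$$
These all belong to $M$, and so does
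$$
\Xi=\{h(s):s\in S_0\}\cup\{\delta_N:N\in\Ncal_0\}.
$$
Fix $\lambda<\delta$ above $\Xi$ and above the heights of the elements of $F_0$ and $S_0$. Enumerate $F\setminus M$ as $y_0,\dots,y_{k-1}$; we may assume that $k>0$. Write $i\sim j$ if $y_i\up\delta=y_j\up\delta$. If $i\not\sim j$, then $y_i\wedge y_j\in S_0$.

For $\xi\in\Xi$ and $i<k$ choose a $\xi$-monotone set $L_{\xi,i}\in M$ which contains $y_i$. Choose a finite set $Z\subseteq P\cap M$ which contains the following points.
\begin{itemize}
\item For $i\not\sim j$, a witness that $h(y_i\wedge y_j)$ decides $(y_i,y_j)$.
\item For all $\xi\in\Xi$ and $i,j$ with $r(y_i)<r(y_j)$ and $y_i\preceq_\xi y_j$, a point $z$ such that $r(y_i)<r(z)<r(y_j)$ and $y_i\preceq_\xi z\preceq_\xi y_j$.
\end{itemize}
The first points exist by (2) and (3), and the second by (1) and Lemma~\ref{interpolate}.

A {\em copy} consists of a condition $q'=(F',\Ncal',h')\in D$, a model $N'\in\Ncal'$ with $\lambda\in N'$, and an enumeration $x_0,\dots,x_{k-1}$ of $F'\setminus N'$, such that:
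\begin{enumerate}
\item[(a)] $F'\cap N'=F_0$, $\Ncal'\cap N'=\Ncal_0$, $\wedge(F')\cap N'=S_0$ and $h'\up S_0=h_0$;
\item[(b)] $x_i\up\lambda=y_i\up\lambda$, and $x_i\in L_{\xi,i}$ for all $\xi\in\Xi$;
\item[(c)] $x_i$ and $y_i$ compare in the same way with every $z\in Z$, in both directions, under $\preceq$, under $\preceq_\xi$ for $\xi\in\Xi$, and under the order given by $r$.
\end{enumerate}
By (a) and (b), $x_i\up\delta_{N'}=x_j\up\delta_{N'}$ if and only if $i\sim j$.

The set of copies belongs to $M$. Since $q$ and $\bar M$ give a copy, the ordinals $\delta_{N'}$ that occur in copies are unbounded in $\omega_1$. So $M$ contains an $\omega_1$-sequence of copies along which $\delta_{N'}$ is strictly increasing and $g(x_i\up\delta_{N'})$ is constant for each $i$. For each $i$ the nodes $x_i\up\delta_{N'}$ then form an antichain, and at most one of them is an initial segment of $y_i$. Discard an initial segment of the sequence, of length less than $\delta$, so that none of the remaining copies in $M$ has this property for any $i$.

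Now apply Lemma~\ref{decide}. We obtain a copy in $M$ such that $x_i\up\delta_{N'}\neq y_i\up\delta_{N'}$ for all $i$, and such that $\delta_{N'}$ decides $(x_i,y_j)$ and $(y_j,x_i)$ for all $i,j$. Only finitely many witnesses are involved, so some $\zeta<\delta_{N'}$ already decides all of these pairs.

Let $s_i=x_i\wedge y_i$. Its height lies in $[\lambda,\delta_{N'})$, so $s_i$ belongs to neither $\wedge(F)$ nor $\wedge(F')$. If $i\sim j$ then $x_i\wedge y_j=s_i=s_j$. If $i\not\sim j$ then $x_i\wedge y_j=y_i\wedge y_j\in S_0$. Also $\wedge(F)\cap\wedge(F')=S_0$. Hence we can define
$$
q''=\big(F\cup F',\ \Ncal\cup\Ncal',\ h\cup h'\cup\{(s_i,\zeta):i<k\}\big).
$$
It remains to check that $q''$ is a condition.

\begin{cla}\label{cross}
If $\xi\in\Xi$ and $\{y_i,y_j\}$ is $\xi$-monotone, then so is $\{x_i,y_j\}$.
\end{cla}
\begin{proof}
If $i=j$, both points are in $L_{\xi,i}$. If $r(y_i)<r(y_j)$, let $z\in Z$ be the point chosen for $\xi,i,j$. By (c), $r(x_i)<r(z)<r(y_j)$ and $x_i\preceq_\xi z\preceq_\xi y_j$. The remaining case is symmetric.
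\end{proof}

Condition (1) holds because $q'\in\bar M$ and $\Ncal_0\subseteq\Ncal'$. Consider (2). No model of $\Ncal'$ contains a node of $\wedge(F)\setminus S_0$, and every model of $\Ncal\setminus\Ncal_0$ contains all values of $h'$. A model of $\Ncal\cup\Ncal'$ that contains some $s_i$ includes $N'$, and therefore contains $\zeta$. The other instances of (2) hold in $q$ or in $q'$.

For (3) only pairs formed by some $x_i$ and some $y_j$ are new. If $i\sim j$, they are decided by $\zeta$. If $i\not\sim j$, then by (c) the witnesses in $Z$ for $(y_i,y_j)$ and $(y_j,y_i)$ also work for $(x_i,y_j)$ and $(y_j,x_i)$.

Consider (4). For $s\in S_0$ it follows from (b) and Claim~\ref{cross}. Above a node of $\wedge(F)\setminus S_0$ there are only points $y_j$, and above a node of $\wedge(F')\setminus S_0$ there are only points $x_j$. So for these nodes there is nothing new to check. The points above $s_i$ are $\{x_j:j\sim i\}$ on one side and $\{y_j:j\sim i\}$ on the other. By (5) for $q'$ and $q$, the first set is $\delta_{N'}$-monotone and the second is $\delta$-monotone. Hence both are $\zeta$-monotone.

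Finally, consider (5). For $N\in\Ncal_0$ we use (b) and Claim~\ref{cross} again. For $N\in\Ncal\setminus\Ncal_0$ only points $y_j$ are involved. Let $N\in\Ncal'\setminus\Ncal_0$ and let $u$ have height $\delta_N$. The points above $u$ either all belong to $F'$, or all belong to a set of the form $\{y_j:j\sim i\}$. In both cases they form a $\delta_N$-monotone set.
\end{proof}

\begin{coro}[$\BPFA$]\label{star}
There is an uncountable $Y\subseteq P$ with the following property. Suppose $x,x',y,y'\in Y$, $s\in T$ and $e<2$, with $x,x'$ above $s\conc e$ and $y,y'$ above $s\conc(1-e)$. If $x\prec y$, $r(x')\leq r(x)$ and $r(y)\leq r(y')$, then $x'\prec y'$.
\end{coro}
\begin{proof}
Let $M$ be as in Theorem~\ref{proper} and let $z\in P\setminus M$. The condition $(\{z\},\{\bar M\},\emptyset)$ is $(M,\Pbb)$-generic. So it forces that the union of the first coordinates of the generic filter is uncountable. By $\BPFA$ there are an uncountable $Y\subseteq P$ and a function $h:\wedge(Y)\to\omega_1$ which satisfy (3) and (4).

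Given points as in the statement, let $\xi=h(s)$. By (4) we have $x'\preceq_\xi x\prec y\preceq_\xi y'$, so $x'\preceq_\xi y'$. Since $\xi$ decides $(x',y')$, it follows that $x'\prec y'$.
\end{proof}

\section{The main theorem}

We keep the notation of \S 4. For $e<2$, call $(x,y)$ an {\em $e$-pair} if $r(x)<r(y)$ and $x$ is above $(x\wedge y)\conc e$.

\begin{lemma}[$\BPFA$]\label{homog}
Let $Y$ be an uncountable set with the property of Corollary~\ref{star}, and let $e<2$. There is an uncountable subset of $Y$ in which either every $e$-pair $(x,y)$ satisfies $x\prec y$, or none does.
\end{lemma}
\begin{proof}
Assume that every uncountable subset of $Y$ contains an $e$-pair $(x,y)$ with $x\prec y$. For rationals $a<b$, let $K_{a,b}$ be the set of meets $x\wedge y$, where $(x,y)$ is an $e$-pair in $Y$ with $x\prec y$ and $a<r(x)<r(y)<b$. Our assumption and Fact~\ref{cat} give the following.
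\begin{quote}
$(*)$ Every uncountable $Y'\subseteq Y$ with $r[Y']\subseteq(a,b)$ has an uncountable subset all of whose meets belong to $K_{a,b}$.
\end{quote}
Call an $e$-pair $(x,y)$ in $Y$ {\em secured} if there are rationals $a,b$ such that $r(x)<a<b<r(y)$ and $x\wedge y\in K_{a,b}$. By Corollary~\ref{star}, a secured pair satisfies $x\prec y$. Let $\mathcal Q$ be the poset of finite subsets of $Y$ in which every $e$-pair is secured. It contains all singletons. So, by $\MA$, it is enough to show that $\mathcal Q$ is c.c.c.

Let $p_\nu$, for $\nu<\omega_1$, be distinct conditions. We may assume that they form a $\Delta$-system, and that the part of $p_\nu$ outside the root is $x^\nu_0,\dots,x^\nu_{k-1}$. We may also assume that $r(x^\nu_i)\in I_i$, where $I_0<\dots<I_{k-1}$ are fixed disjoint rational intervals, and that for all $i<j$:
\begin{itemize}
\item whether $(x^\nu_i,x^\nu_j)$ is an $e$-pair does not depend on $\nu$;
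\item if it is one, then it is secured by rationals which do not depend on $\nu$ and which lie between $I_i$ and $I_j$;
\item the node $x^\nu_i\wedge x^\nu_j$ is either constant or one-to-one as a function of $\nu$.
\end{itemize}
Write $i\sim j$ if $i=j$ or if this function is one-to-one. If $i\not\sim j$, every $e$-pair of the form $(x^\mu_i,x^\nu_j)$ is secured. Pairs that meet the root lie in a single condition. Hence we only need to take care of the case $i\sim j$.

Fix $\delta<\omega_1$. Since levels are countable, there are nodes $u^\delta_i$ of height $\delta$, with $u^\delta_i=u^\delta_j$ whenever $i\sim j$, such that for uncountably many $\nu$ each $x^\nu_i$ is above $u^\delta_i$. By Ramsey's theorem we can choose five such indices $\nu(\delta,0),\dots,\nu(\delta,4)$ so that, for every $i$, the sequence $(r(x^{\nu(\delta,l)}_i):l<5)$ is strictly monotone. For $l\in\{1,3\}$ let $y^\delta_{i,l}=x^{\nu(\delta,l)}_i$. Let $m^\delta_{i,l}$ be whichever of $x^{\nu(\delta,l-1)}_i$ and $x^{\nu(\delta,l+1)}_i$ has the larger value of $r$. We can then choose rationals with
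$$
r(y^\delta_{i,l})<a_{i,l}<r(m^\delta_{i,l})<b_{i,l}
$$
such that $b_{i,l}<r(y^\delta_{j,l'})$ whenever $r(y^\delta_{i,l})<r(y^\delta_{j,l'})$.

Pass to an uncountable set $J$ of ordinals $\delta$ on which these rationals and the relative order of the numbers $r(y^\delta_{i,l})$ are constant, and such that $\{u^\delta_i:\delta\in J\}$ is an antichain for each $i$. Applying $(*)$ a total of $2k$ times, we may also assume that
$$
\wedge(\{m^\delta_{i,l}:\delta\in J\})\subseteq K_{a_{i,l},b_{i,l}}\qquad(i<k,\ l\in\{1,3\}).
$$

Take distinct $\delta,\delta'\in J$. We claim that $p_{\nu(\delta,1)}\cup p_{\nu(\delta',3)}$ is a condition. Let $i\sim j$, and put $x=y^\delta_{i,1}$ and $y=y^{\delta'}_{j,3}$. Then
$$
x\wedge y=u^\delta_i\wedge u^{\delta'}_i=m^\delta_{i,1}\wedge m^{\delta'}_{i,1}=m^\delta_{j,3}\wedge m^{\delta'}_{j,3}.
$$
So this node belongs to both $K_{a_{i,1},b_{i,1}}$ and $K_{a_{j,3},b_{j,3}}$. By the choice of the rationals, either $r(x)<a_{i,1}<b_{i,1}<r(y)$ or $r(y)<a_{j,3}<b_{j,3}<r(x)$. Thus, if $(x,y)$ or $(y,x)$ is an $e$-pair, it is secured.
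\end{proof}

\begin{teo}\label{main}
Assume $\BPFA$, and let $X\subseteq\Rbb$ have size $\aleph_1$. Every uncountable partial order has an uncountable suborder which is well-founded, conversely well-founded, isomorphic to $X$, $C$ or $C^*$, or a member of $\Dcal(C)$ or $\Dcal(C^*)$.
\end{teo}
\begin{proof}
We may assume that the given order $P$ is short and has size $\aleph_1$. By Lemma~\ref{adapted}, after passing to a suborder, we have an adapted function $r$. Identify $P$ with an antichain of $T$. Apply Corollary~\ref{star}, and then Lemma~\ref{homog} for $e=0$ and $e=1$. We obtain an uncountable set on which, for $r(x)<r(y)$, whether $x\prec y$ depends only on whether $x\lex y$.

In case (1) of Lemma~\ref{adapted}, no pair with $r(x)>r(y)$ satisfies $x\prec y$. In case (2) we repeat the argument on the set just obtained, with $-r$ in place of $r$. In both cases we get an uncountable $Y$ on which the truth of $x\prec y$ depends only on the {\em signs} of the pair $(x,y)$ in the real order and in $\lex$. By Theorem~\ref{five} we may assume that $(Y,\lex)$ embeds in $C$ or in $C^*$.

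Let $S\subseteq\{+,-\}^2$ be the set of sign patterns that give $x\prec y$. It is nonempty, since $Y$ is not an antichain of $P$. All four patterns occur in $Y$ by Fact~\ref{rect}, so $S$ does not contain two opposite patterns. If $S$ has one element, then $(Y,\preceq)$ belongs to $\Dcal(C)$ or $\Dcal(C^*)$. Otherwise $S$ consists of two patterns which agree in one coordinate. Then $\prec$ is one of the two linear orders or its reverse, and Theorem~\ref{five} applies.
\end{proof}

\begin{coro}
Assume $\BPFA$. There are five pairwise incompatible short partial orders such that every uncountable short partial order is compatible with one of them.
\end{coro}
\begin{proof}
Take $X$, $C$, $C^*$, a member of $\Dcal(C)$ and a member of $\Dcal(C^*)$. They suffice by Theorem~\ref{main} and Fact~\ref{triple}. The first three are pairwise incompatible, and the last two have no uncountable chains. Suppose that some order belonged to both $\Dcal(C)$ and $\Dcal(C^*)$. By Fact~\ref{agree}, on some uncountable set it would be contained in a linear order and in its reverse. That set would be an uncountable antichain, which is impossible.
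\end{proof}

\section{Partial orders of finite dimension}

Recall that a partial order has {\em dimension} at most $n$ if it is the intersection of $n$ linear orders. Fix, on the underlying set of $C$, an order $W$ of type $\omega_1$ and a real order $R$. Choose at most one order from each of
$$
\{W,W^*\},\qquad\{R\},\qquad\{C,C^*\},
$$
and at least one in total, and take the intersection. This gives $17$ partial orders. Together with the antichain of size $\aleph_1$, we call them the {\em canonical} orders. That all sign patterns of three such linear orders persist on uncountable sets goes back to Galvin and Shelah \cite{GS}.

\begin{prop}
Assume $\BPFA$. The $18$ canonical orders are pairwise incompatible. Every uncountable partial order of finite dimension is compatible with one of them.
\end{prop}
\begin{proof}
Consider finitely many linear orders on an uncountable set. By Theorem~\ref{five} and Fact~\ref{agree} we can shrink the set so that each of them is one of $W',R',C'$ or their reverses, where $W'$ embeds in $\omega_1$, $R'$ is real and $C'$ embeds in $C$. If an order and its reverse both occur, the intersection is an antichain. Otherwise, after reversing $R'$ if necessary, Fact~\ref{triple} shows that the intersection is compatible with a canonical order.

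Now suppose that two canonical orders are compatible. We then have two triples of linear orders on one uncountable set. By Fact~\ref{agree} we may assume that the triples coincide, except that the two real orders may be reverse to each other. By Fact~\ref{rect} all eight sign patterns occur on this set. So the intersection determines which orders were chosen, and the two canonical orders are the same.
\end{proof}

In particular, under $\BPFA$ all but at most $18$ of the orders in Theorem~\ref{wild} have no uncountable suborder of finite dimension. We close by showing that our finite lists cannot be turned into bases in the literal sense.

\begin{teo}
Assume $\BPFA$. For every $Q\in\Dcal(C)$ there is $Q'\in\Dcal(C)$ in which $Q$ does not embed. Hence the uncountable short partial orders of dimension at most two have no finite basis.
\end{teo}
\begin{proof}
The second assertion follows from the first. Given finitely many members $Q$ of $\Dcal(C)$, Fact~\ref{triple} gives a member of $\Dcal(C)$ which embeds in all of the corresponding orders $Q'$. None of the given orders embeds in it.

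Let $Q$ be given by an uncountable $D\subseteq C$ and a one-to-one $r:D\to\Rbb$. By Fact~\ref{rect} there is an antichain $\{v_\delta:\delta<\omega_1\}$ such that $\Ht(v_\delta)>\delta$ and $D_{v_\delta}$ is uncountable. Since $Q$ is short, $D_{v_\delta}$ contains a chain $x^\delta_0\prec x^\delta_1\prec\cdots$ of $Q$. Choose rationals $q^\delta(i)$ with $r(x^\delta_i)<q^\delta(i)<r(x^\delta_{i+1})$.

Let $\Pi_n=\prod_{j<n}2^{j+1}$, viewed as a set of sequences, and let $N_n$ be the number of partial functions from $n$ to $2\times\Pi_n$. By $\MA$ (see \cite{Bart}) there are sets $S_j$ of size at most $2^j$ such that, for every $\delta$, we have $q^\delta\up N_{j+2}\in S_j$ for all but finitely many $j$. Fix $j_0$ and a stationary set $\Sigma$ such that this holds for all $\delta\in\Sigma$ and $j\geq j_0$. Choose pairwise distinct $z_\xi\in\prod_{j<\omega}2^{j+1}$, for $\xi<\omega_1$, such that $z_\delta(j)$ determines $q^\delta\up N_{j+2}$ whenever $\delta\in\Sigma$ and $j\geq j_0$. The spare bit in each coordinate can be used to make them distinct.

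For $y\in C$, let $w_n(y)$ be the partial function on $n$ given by
$$
g(y\up\xi)\mapsto(y(\xi),z_\xi\up n)\qquad(\xi<\Ht(y),\ g(y\up\xi)<n).
$$
Distinct points have distinct sequences $(w_n(y):n<\omega)$. Order these sequences lexicographically, using arbitrary orders on the finite sets of values. This defines a real order $R'$ on $C$. Since $w_n$ determines $w_m$ for $m<n$, the fibers of $w_n$ are convex in $R'$. There are at most $N_n$ of them. Let $Q'$ be the intersection of $R'$ and $\lex$, and suppose that $f:Q\to Q'$ is an embedding.

\begin{cla}
Let $M$ be a countable elementary submodel of $H(\omega_2)$ containing the objects above, and let $\delta=\delta_M$. Then all the points $f(x^\delta_i)$ properly extend the same node $u_\delta$ of height $\delta$.
\end{cla}
\begin{proof}
None of these points is in $M$. Suppose that $y=f(x^\delta_i)$ and $y'=f(x^\delta_{i+1})$ have a meet $s$ of height less than $\delta$. Choose $n$ with $w_n(y)\neq w_n(y')$. Let $G$ be the set of points of $f[D]$ which extend $s\conc0$ and lie in the same fiber of $w_n$ as $y$. Then $G\in M$, $y\in G$, and every element of $G$ is below $y'$ in $Q'$. By Fact~\ref{cofinal} there is $\gamma\in G\cap M$ with $y\prec\gamma\prec y'$. So $f^{-1}(\gamma)$ lies between $x^\delta_i$ and $x^\delta_{i+1}$ in $\lex$, and therefore extends $v_\delta$. This is impossible, since it belongs to $M$. The extensions are proper because $C$ is an antichain of $T$.
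\end{proof}

There are uncountably many $\delta\in\Sigma$ as in the claim with the same value $k=g(u_\delta)$. Their nodes $u_\delta$ are pairwise incomparable. Choose two of them, $\delta$ and $\delta'$, such that $v_\delta\lex v_{\delta'}$ and such that $z_\delta$ and $z_{\delta'}$ first differ at $j+1$, for some $j\geq\max(j_0,k)$. Let $N=N_{j+2}$. Then $q^\delta\up N=q^{\delta'}\up N$. So for $i<N$ we have
$$
x^\delta_i\prec x^{\delta'}_{i+1}\qquad\text{and}\qquad x^\delta_{i+1}\not\prec x^{\delta'}_i .
$$
The first relation shows that $u_\delta\lex u_{\delta'}$. Together, they show that the $N+1$ points
$$
f(x^\delta_0),\ f(x^{\delta'}_1),\ f(x^\delta_2),\ f(x^{\delta'}_3),\ \dots
$$
with lower index at most $N$ form an increasing sequence in $R'$. Consecutive points lie in different fibers of $w_{j+2}$, because at the argument $k$ this function records $z_\delta\up(j+2)$ for one and $z_{\delta'}\up(j+2)$ for the other. The fibers are convex, so there are at least $N+1$ of them, a contradiction.
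\end{proof}

\end{document}
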